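\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{Frames with the Subframe Property Modulo an Operator Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every operator ideal $\I$ we characterize the frames all of whose subfamilies are $\I$-perturbations of frame sequences. These frames coincide with the $\I$-perturbations of Riesz frames if and only if $\I^2=\I$. Casazza's characterization of the subframe property is the case of the finite rank operators. The proof also gives a dimension free stability theorem for Riesz frames.
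\end{abstract}

\maketitle

\section{Introduction}

A frame for a Hilbert space has the \textbf{subframe property} when each of its subfamilies is a \textbf{frame sequence}, that is, a frame for the closed subspace it spans. It is a \textbf{Riesz frame} when one pair of frame bounds serves for all subfamilies. Riesz frames are due to Christensen \cite{Ch}, and they were described through the null space of the synthesis operator by Antezana, Corach, Ruiz and Stojanoff \cite{ACRS}. Casazza \cite[Theorem 3.2]{C} proved that the frames with the subframe property come from Riesz frames by adjoining finitely many vectors and adding to the others vectors from a fixed finite dimensional space. So if each subfamily is a frame sequence, one correction of finite rank gives them all common bounds. The hypothesis is fragile, since a trace class perturbation of arbitrarily small norm can destroy it, and the proof in \cite{C} depends on which coordinates of the frame vectors are exactly zero.

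Here we assume only that each subfamily can be turned into a frame sequence by a perturbation, depending on the subfamily, from a given operator ideal $\I$. Theorem \ref{main} characterizes these frames for every ideal $\I$. When $\I^2=\I$, it shows that a single perturbation from $\I$ produces a Riesz frame. For the finite rank operators this is Casazza's theorem. For the compact operators it says that \emph{every subfamily of a frame is a compact perturbation of a frame sequence if and only if the frame is a compact perturbation of a Riesz frame}. Theorem \ref{counter} shows that the corresponding statement is false for every ideal with $\I^2\ne\I$, for instance the Hilbert--Schmidt class.

There are two main ingredients. The first is a stability theorem in operator norm (Theorem \ref{stab}), whose proof uses a bound of Lemos and Oxley \cite{LO} on connected matroids. The second is a commutator theorem valid for arbitrary ideals (Theorem \ref{comm}). For the compact operators the latter is due to Johnson and Parrott \cite{JP}, and for the Schatten classes to Hoover \cite{H}.

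\section{Almost Riesz Frames}

Hilbert spaces are complex and separable, and projections are orthogonal. Let $(e_i)_{i\in I}$ be the unit vector basis of $\ell_2(I)$. For $J\subset I$, let $E_J$ be the projection onto $\ell_2(J)$. We write $J+i$ for $J\cup\{i\}$. A family $(f_i)_{i\in I}$ in $H$ is \textbf{Bessel} if its \textbf{synthesis operator} $T:e_i\mapsto f_i$ is bounded. It is then a frame sequence exactly when $T$ has closed range, and a \textbf{frame} for $H$ when $T$ is onto. Two frames are \textbf{equivalent} if an isomorphism carries one to the other. The \textbf{projection of a frame} is the projection $P$ onto $(\ker T)^\perp$. The frame is equivalent to the Parseval frame $(Pe_i)$ for $\ran P$.

We say that a projection $P$ on $\ell_2(I)$, or a Parseval frame with projection $P$, has the \textbf{gap $(\e,\delta)$} if for no finite $J$ does $PE_J$ have a singular value in the open interval $(\e,\delta)$. For $\e<\delta$ this means
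\[
(E_JPE_J-\e^2)(E_JPE_J-\delta^2)\ge0,
\]
and this inequality passes to infinite $J$ by strong limits. So the gap $(0,\delta)$ says that $(Pe_i)$ is a Riesz frame with bounds $\delta^2,1$. The gap $(\e,\delta)$ allows linear relations which hold only up to an error $\e$.

We first treat frames of bounded size. For an $n\times n$ projection $Q$, let $h_\delta(Q)$ be the largest distance from a singular value of one of the $QE_J$ to the set $\{0\}\cup[\delta,1]$.

\begin{lemma}\label{loj}
Given $N$ and $0<\delta\le1$, there are $C>0$ and $0<\alpha\le 1$ such that every $n\times n$ projection $Q$ with $n\le N$ is within $Ch_\delta(Q)^\alpha$ of a projection with the gap $(0,\delta)$.
\end{lemma}

\begin{proof}
The {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that if $g,h$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $h$ does, then $|g|^m\le C|h|$ for some $C$ and some integer $m\ge1$. For each $n\le N$, apply it on the set of $n\times n$ projections, with $h=h_\delta$ and with $g$ the distance to the zero set of $h_\delta$. This zero set contains $0$.
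\end{proof}

A partition of $I$ into finite \textbf{blocks} $\Delta_k$ determines the compact group $\U$ of all operators $u=\sum_k\pm E_{\Delta_k}$, with its Haar probability measure. The commutant $\D$ of $\U$ consists of the \textbf{block diagonal} operators. The block diagonal part of an operator $X$ is $\Phi(X)=\int_{\U}uXu\,du$.

We will use a standard fact about two projections $p,q$. If they have the same finite rank, or if $\|p-q\|<1$, then
\begin{equation}\label{two}
\|p-q\|=\|p(1-q)\|=\|q(1-p)\|.
\end{equation}

In the next theorem nothing depends on the number of vectors. We make no attempt to optimize the block size or the numerical constants.

\begin{theorem}\label{stab}
Let $0<\delta\le1$ and $0\le\e\le\delta^2/10$, and let $P$ be a projection with the gap $(\e,\delta)$. Then there are a partition of $I$ into blocks of at most $41\delta^{-4}$ elements and a block diagonal projection $Q$ with
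\[
\|P-Q\|\le6\e .
\]
Moreover, there is a block diagonal projection $Q'$ with the gap $(0,\delta)$ and $\|P-Q'\|\le C\e^\alpha$, where $C,\alpha>0$ depend only on $\delta$.
\end{theorem}

\begin{proof}
Put $f_i=Pe_i$. For $J\subset I$, let $R_J$ and $L_J$ be the spectral projections of $E_JPE_J$ and $PE_JP$ for the interval $[\delta^2,1]$. The gap gives
\[
\|P(E_J-R_J)\|\le\e,\qquad \|(1-L_J)PE_J\|\le\e .
\]
For finite $J$, let $\rho(J)$ be the common rank of $R_J$ and $L_J$.

\step{I}{On every finite subset of $I$, $\rho$ is the rank function of a matroid.}

Suppose that $J\subset K$ are finite and $\rho(J)=\rho(K)$. A unit vector in $\ran L_J$ has the form $PE_Jx$ with $\|x\|\le1/\delta$, so its distance to $\ran L_K$ is at most $\e/\delta$. By \eqref{two},
\begin{equation}\label{close}
\|L_J-L_K\|\le\e/\delta .
\end{equation}

We check Whitney's rank axioms (see \cite[Chapter 1]{O}). Clearly $\rho(\emptyset)=0$. Also $\rho(J)\le\rho(J+i)\le\rho(J)+1$, since adding $i$ adds to $PE_JP$ a positive operator of rank at most one. It remains to show that $\rho(J+i)=\rho(J+j)=\rho(J)$ implies $\rho(J+i+j)=\rho(J)$. By \eqref{close}, $\|(1-L_J)f_i\|\le\e+\e/\delta$, and the same holds for $f_j$. Hence
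\[
\|(1-L_J)PE_{J+i+j}\|\le5\e/\delta<\delta .
\]
So at most $\rank L_J$ singular values of $PE_{J+i+j}$ are as large as $\delta$.

\step{II}{The components of this matroid have at most $41\delta^{-4}$ elements.}

Let $C$ be a circuit. There is a unit vector $x\in\ell_2(C)$ with $\|Px\|\le\e$. For $j\in C$ the set $C\setminus\{j\}$ is independent, and so
\[
\delta(1-|x_j|)\le\|P(x-x_je_j)\|\le\e+|x_j| .
\]
Thus $|x_j|\ge\delta/3$ for every $j\in C$, and $|C|\le9\delta^{-2}$.

Now let $C$ be a cocircuit of the matroid on a finite set $K$, and put $F=K\setminus C$. Then $\rho(F)=\rho(K)-1$, and $\rho(F+j)=\rho(K)$ for $j\in C$. Choose a unit vector $y\in\ran L_K$ with $L_Fy=0$. We have $\|E_FPy\|\le\e$, while \eqref{close} gives
\[
\|E_{F+j}Py\|\ge\delta\|L_{F+j}y\|\ge\delta-\e\qquad(j\in C).
\]
So $|\langle y,f_j\rangle|\ge\delta-2\e\ge\delta/3$ for $j\in C$, and again $|C|\le9\delta^{-2}$.

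Lemos and Oxley \cite{LO} proved that a connected matroid with at least two elements, whose circuits have at most $c$ elements and whose cocircuits have at most $c^*$ elements, has at most $cc^*/2$ elements. So each finite connected subset of $I$ has at most $41\delta^{-4}$ elements.

Call two indices related if they are equal or lie in a common circuit. This is an equivalence relation \cite[Chapter 4]{O}, and we take its classes as the blocks $\Delta_k$. A finite subset of a class lies in a finite connected set, so $|\Delta_k|\le41\delta^{-4}$. As no circuit meets two blocks,
\begin{equation}\label{add}
\rho(J)=\sum_k\rho(J\cap\Delta_k)\qquad\text{for finite }J.
\end{equation}

\step{III}{We construct $Q$ and $Q'$.}

Let $J$ be a union of blocks and $K$ a finite union of blocks. By \eqref{add}, the projection $q=R_{K\cap J}+R_{K\setminus J}$ has the same rank as $R_K$. We have $\|P(E_K-q)\|\le\sqrt2\,\e$, and $\delta\|R_Kx\|\le\|Px\|$ for $x\in\ell_2(K)$. Therefore
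\[
\|R_K-q\|=\|R_K(E_K-q)\|\le\sqrt2\,\e/\delta .
\]
Let $K$ increase to $I$. Because of the gap, our spectral projections are all obtained by applying one continuous function, so they converge strongly. Since $R_I=P$, we get $\|P-R_J-R_{J^c}\|\le\sqrt2\,\e/\delta<1$. Now \eqref{two} improves this to
\[
\|P-R_J-R_{J^c}\|=\|P(1-R_J-R_{J^c})\|\le\sqrt2\,\e .
\]
The operator $u=E_J-E_{J^c}$ commutes with $R_J+R_{J^c}$, so $\|uPu-P\|\le3\e$. This holds for every $u\in\U$, whence $\|\Phi(P)-P\|\le3\e$. The spectrum of $\Phi(P)$ is then within $3\e$ of $\{0,1\}$, and
\begin{equation}\label{Q}
Q=1_{[1/2,\infty)}(\Phi(P))
\end{equation}
satisfies $\|P-Q\|\le6\e$. Each block $Q_k$ of $Q$ has $h_\delta(Q_k)\le7\e$. Applying Lemma \ref{loj} to every block gives $Q'$.
\end{proof}

The order $\delta^2$ in the hypothesis cannot be improved.

\begin{example}
For small $\eta>0$, let $P$ be the projection of the frame for $\ell_2(\mathbb Z)$ formed by all the vectors $e_i$ and $e_i+\eta e_{i+1}$. In a finite subfamily, use the chosen $e_i$ to clear the corresponding coordinates of the other vectors. This changes singular values by bounded factors, and leaves a direct sum of an identity matrix and bidiagonal matrices with entries $1$ and $\eta$. The only nonzero singular values below $1-\eta$ are the least singular values of the $k\times k$ summands with $\eta$ on the diagonal. These equal $\eta$ if $k=1$, and are at most $\eta^k$ in general.

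So $P$ has the gap $(C\eta^2,\eta/C)$ for an absolute constant $C$. But the entry of $P$ which joins the vectors $e_i$ and $e_{i+1}$ is $-\eta/4+O(\eta^2)$. Hence $P$ has distance at least $\eta/5$ from every block diagonal operator with finite blocks.
\end{example}

\section{Commutators in an Operator Ideal}

For $n\ge0$ put $a_n(X)=\inf\{\|X-F\|:\rank F\le n\}$. Then
\[
a_{m+n}(X+Y)\le a_m(X)+a_n(Y),\qquad a_{m+n}(XY)\le a_m(X)a_n(Y).
\]
The operators of rank at most $n$ are closed in the weak operator topology, so $a_n$ is weakly lower semicontinuous on bounded sets. If $X$ is self-adjoint and $a_n(X)\le c$, its spectral projection for $\{|\lambda|>c\}$ has rank at most $n$.

An \textbf{ideal} $\I$ is a nonzero proper two-sided ideal of bounded operators on $\ell_2$. No norm or topology on $\I$ is assumed. By Calkin's theory \cite{Ca}, $\I$ contains the finite rank operators and consists of compact operators. Membership in $\I$ depends only on the numbers $a_n$, so it makes sense for operators between any two Hilbert spaces. If $L\in\I$ and $a_{Mn}(K)\le Ca_n(L)$ for fixed $M,C$ and all large $n$, then $K\in\I$.

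We say that a scalar sequence is in $\I$ if its diagonal operator is. A direct sum of matrices of bounded size is in $\I$ if and only if the sequence of their norms is. Finally, $\I$ is \textbf{idempotent} if $\I^2=\I$, or equivalently if $|K|^{1/2}\in\I$ whenever $K\in\I$.

Throughout this section we fix a partition of $\mathbb N$ into finite blocks and a bounded self-adjoint operator $X$ on $\ell_2$. We put
\[
\partial(u)=uXu-X,\qquad \phi_n=\sup_{u\in\U}a_n(\partial(u)).
\]
We want $D\in\D$ for which $X-D$ is no larger than the operators $\partial(u)$. The choice $D=\Phi(X)$ will not do, since $X-\Phi(X)$ can have infinite rank when $X$ has rank one. We use a nonlinear average instead, in the spirit of the conformal barycenter of Douady and Earle \cite{DE}.

\begin{lemma}\label{one}
For each $n\ge1$ there is a self-adjoint $D\in\D$ with $a_{480n}(X-D)\le20\phi_n$.
\end{lemma}

\begin{proof}
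First suppose that there are only finitely many blocks, so that $X$ is a matrix, and that $\phi_n\le1/20$. For self-adjoint $D\in\D$ and positive definite $Y\in\D$, put
\[
Z=X-D+\ii(1+Y),\qquad L=(1+Y)^{-1/2}(X-D)(1+Y)^{-1/2}.
\]
Then $Z=(1+Y)^{1/2}(L+\ii)(1+Y)^{1/2}$. So $R=Z^{-1}$ exists, and $Y^{1/2}R$, $RY^{1/2}$ and $Y^{1/2}RY^{1/2}$ are contractions. The function
\[
2\log|\det Z|-\log\det Y=\log\det(1+L^2)+\log\det(2+Y+Y^{-1})
\]
of $(D,Y)$ has compact sublevel sets. Fix a point where it is least. Differentiating in $D$ and in $Y$ gives
\[
\Phi(\operatorname{Re}R)=0,\qquad -2\Phi(\operatorname{Im}R)=Y^{-1}.
\]
Hence $W=2\ii Y^{1/2}RY^{1/2}$ satisfies $\Phi(W)=1$ and $\|W\|\le2$.

By the resolvent identity,
\[
uWu-W=-2\ii\,(uY^{1/2}Ru)\,\partial(u)\,RY^{1/2}.
\]
Thus $a_n(uWu-W)\le1/10$, while $\|uWu-W\|\le4$. Put $m=40n$. The sum of the $m$ largest singular values of $uWu-W$ is at most $4n+m/10=m/5$. This sum is a norm, so the same bound holds for the average $1-W$. In particular $a_m(1-W)\le1/5$.

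Write $W=1-K-F$ with $\|K\|\le1/5$ and $\rank F\le m$. Then $W^{-1}-(1-K)^{-1}$ has rank at most $m$, and so $a_m(W^{-1}-1)\le1/4$. But
\[
2\ii(W^{-1}-1)=Y^{-1/2}(X-D)Y^{-1/2}+\ii(Y^{-1}-1).
\]
Taking real and imaginary parts, we obtain
\[
a_{2m}\bigl(Y^{-1/2}(X-D)Y^{-1/2}\bigr)\le\tfrac12,\qquad a_{2m}(Y^{-1}-1)\le\tfrac12 .
\]
The second inequality gives $a_{2m}(Y^{1/2})\le\sqrt2$, and then the first gives $a_{6m}(X-D)\le1$. By scaling, for any matrix $X$ and any $\tau>\phi_n$ there is a self-adjoint $D\in\D$ with $a_{240n}(X-D)\le20\tau$.

In general, let $X_p$ be the compression of $X$ to the first $p$ blocks, and put $\tau_p=\phi_n+1/p$. Compression does not increase $\phi_n$, so there is $D_p$ with $a_{240n}(X_p-D_p)\le20\tau_p$. At most $240n$ eigenvalues of $D_p$ exceed $\|X\|+20\tau_p$ in modulus. Replace them by $0$. The new $D_p\in\D$ are uniformly bounded and satisfy $a_{480n}(X_p-D_p)\le20\tau_p$. Take for $D$ a weak limit point of $(D_p)$.
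\end{proof}

Next we make one $D$ serve for all $n$.

\begin{lemma}\label{all}
If $\phi_n\to0$, there is a self-adjoint $D\in\D$ with $a_{3840n}(X-D)\le160\phi_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $n_1=1$, and let $n_{l+1}$ be the least integer $\ge2n_l$ with $\phi_{n_{l+1}}\le\phi_{n_l}/2$. Let $D_l$ be given by Lemma \ref{one} for $n_l$. Then $a_{720n_{l+1}}(D_{l+1}-D_l)\le30\phi_{n_l}$. By the spectral theorem, $D_{l+1}-D_l=F_l+K_l$ with $F_l,K_l\in\D$ self-adjoint, $\rank F_l\le720n_{l+1}$ and $\|K_l\|\le30\phi_{n_l}$. Put $D=D_1+\sum_lK_l$. For every $l$,
\[
X-D=(X-D_l)+\sum_{j<l}F_j-\sum_{j\ge l}K_j ,
\]
and so $a_{1920n_l}(X-D)\le80\phi_{n_l}$.

Given $n$, choose $l$ with $n_l\le2n<n_{l+1}$. If $n_l\ge n$, then $\phi_{n_l}\le\phi_n$. Otherwise $2n_l\le2n<n_{l+1}$, and the minimality of $n_{l+1}$ gives $\phi_{n_l}\le2\phi_{2n}\le2\phi_n$. In both cases the estimate follows.
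\end{proof}

An ideal need not contain the supremum of infinitely many of its sequences. We get around this by showing that a random $u$ nearly attains all the suprema $\phi_n$ at once.

\begin{lemma}\label{random}
Suppose that the blocks have at most $N$ elements. Then for almost every $u\in\U$ we have $\phi_{10n}\le5a_n(\partial(u))$ for all large $n$.
\end{lemma}

\begin{proof}
We recall Bogolyubov's argument (see \cite[Chapter 4]{TV}). Let $\Omega\subset\U$ have measure $\mu>0$, and let $c_\chi$ be the Fourier coefficients of its indicator function. They are real, and $\sum c_\chi^2=\mu$. At most $\mu^{-2}$ characters have $|c_\chi|\ge\mu^{3/2}$. On their common kernel $\mathcal V$, the fourfold convolution of the indicator is
\[
\sum_\chi c_\chi^4\chi\ge\mu^4-\mu^3(\mu-\mu^2)>0 .
\]
So each element of $\mathcal V$ is a product of four elements of $\Omega$. The quotient $\U/\mathcal V$ is a vector space over $\mathbb F_2$ of dimension at most $\mu^{-2}$. Since $\mathcal V$ is open, this quotient is spanned by the sign changes of single blocks. Therefore every $u\in\U$ equals $u_1u_2u_3u_4v$, where the $u_j$ are in $\Omega$ and $v$ has at most $\mu^{-2}$ minus signs. Note that $\rank\partial(v)\le2N\mu^{-2}$.

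Now let $n=2^l$, with $l$ so large that $2Nl^4\le n$, and consider the Borel set
\[
\Omega_l=\{u:a_n(\partial(u))<\phi_{5n}/5\}.
\]
Suppose that its measure is at least $l^{-2}$. The factorization above and the identity $\partial(uu')=u\partial(u')u+\partial(u)$ give $a_{5n}(\partial(u))\le\frac45\phi_{5n}$ for every $u$. Then $\phi_{5n}=0$ and $\Omega_l$ is empty, a contradiction.

By the Borel--Cantelli lemma, almost every $u$ lies in only finitely many $\Omega_l$. For such $u$ and any large $n$, choose $l$ with $n\le2^l<2n$. Then $\phi_{10n}\le\phi_{5\cdot2^l}\le5a_{2^l}(\partial(u))\le5a_n(\partial(u))$.
\end{proof}

\begin{theorem}\label{comm}
Let $\I$ be an ideal, and let the blocks have bounded size. If $X$ is self-adjoint and $E_JX-XE_J\in\I$ for every union of blocks $J$, then $X-D\in\I$ for some self-adjoint block diagonal $D$.
\end{theorem}

\begin{proof}
Every $\partial(u)$ is in $\I$. Choose $u$ as in Lemma \ref{random}. Since $\partial(u)$ is compact, $\phi_n\to0$. Lemma \ref{all} gives $D$ with $a_{38400n}(X-D)\le800\,a_n(\partial(u))$ for all large $n$.
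\end{proof}

\section{Characterizing the Subframe Property Modulo an Ideal}

One Bessel family in $H$ is an \textbf{$\I$-perturbation} of another with the same index set if the difference of their synthesis operators is in $\I$. A frame has the \textbf{subframe property modulo $\I$} if each of its subfamilies is an $\I$-perturbation of a frame sequence. For the finite rank operators this is the subframe property, since finite rank perturbations preserve closed range. For the Hilbert--Schmidt class it says that each subfamily is quadratically close to a frame sequence.

We need two observations before the main theorem.

\begin{lemma}\label{reg}
For a bounded operator $T$, the following are equivalent:
\begin{enumerate}
\item $T-K$ has closed range for some $K\in\I$,
\item $T-TWT\in\I$ for some bounded $W$,
\item $|T|\,1_{[0,t)}(|T|)\in\I$ for some $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
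$(1)\Rightarrow(2)$ Take for $W$ the pseudo-inverse of $T-K$.

$(2)\Rightarrow(3)$ Choose $t$ with $t\|W\|<1$. Put $F=1_{[0,t)}(|T|)$, $F'=1_{[0,t)}(|T^*|)$ and $Y=TF=F'T$. Then $Y(1-WY)=F'(T-TWT)F\in\I$, and $1-WY$ is invertible. So $Y$ and $|Y|=|T|F$ are in $\I$.

$(3)\Rightarrow(1)$ Take $K=T\,1_{[0,t)}(|T|)$.
\end{proof}

In particular, a frame with projection $P$ has the subframe property modulo $\I$ if and only if every $PE_J$ satisfies these conditions. The conditions pass to adjoints.

\begin{lemma}\label{index}
Let $P$ be the projection of a frame $(f_i)$ for $H$, and let $Q$ be a block diagonal projection with $P-Q\in\I$. After $Q$ is changed on finitely many blocks, $(f_i)$ is an $\I$-perturbation of a frame for $H$ equivalent to $(Qe_i)$.
\end{lemma}

\begin{proof}
Since $P-Q$ is compact, $P:\ran Q\to\ran P$ is Fredholm, with index
\[
\dim(\ran Q\cap\ker P)-\dim(\ran P\cap\ker Q).
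\]
If the index is $d>0$, then $\rank Q\ge d$, and we subtract from $Q$ a block diagonal subprojection of rank $d$. If it is $-d<0$, we add to $Q$ a block diagonal subprojection of $1-Q$ of rank $d$. So we may assume that the index is $0$.

The synthesis operator $T=TP$ now restricts to a Fredholm operator of index $0$ from $\ran Q$ to $H$. This restriction differs by finite rank from an isomorphism $V:\ran Q\to H$. Since $T-VQ=T(P-Q)+(T-V)Q\in\I$, the frame $(VQe_i)$ is as required.
\end{proof}

\begin{theorem}\label{main}
Let $\I$ be an ideal. For a frame $(f_i)_{i=1}^\infty$ for $H$, the following are equivalent:
\begin{enumerate}
\item $(f_i)$ has the subframe property modulo $\I$,
\item $(f_i)$ is an $\I$-perturbation of a frame for $H$ which is equivalent to an orthogonal direct sum of finite Parseval frames $F_1,F_2,\dots$ satisfying:
\begin{enumerate}
\item[(i)] the number of vectors in $F_k$ is bounded,
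\item[(ii)] $F_k$ has the gap $(\e_k,\delta)$, where $0<\delta\le1$ is fixed and $(\e_k)\in\I$.
\end{enumerate}
\end{enumerate}
If $\I$ is idempotent, these are also equivalent to:
\begin{enumerate}
\item[(3)] $(f_i)$ is an $\I$-perturbation of a Riesz frame for $H$,
\end{enumerate}
and we may take $\e_k=0$ for all $k$ in \textup{(2)}.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $P$ be the projection of the frame. There are four steps.

\step{I}{There is $0<\delta\le1/2$ with the following property. For every $\e>0$ there is $m$ such that $PE_J$ has no singular value in $(\e,\delta)$ for any finite $J\subset\{i:i>m\}$.}

Suppose not. Then for each integer $q\ge2$ there are $\eta_q>0$ and finite sets $J$, with $\min J$ arbitrarily large, for which $PE_J$ has a singular value in $(\eta_q,1/q)$. Let the sequence $q(p)$ take each value $q\ge2$ infinitely often. Choose successive finite sets $K_1,K_2,\dots$ so that $PE_{K_p}$ has a singular value in $(\eta_{q(p)},1/q(p))$ and
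\[
\|E_{K_p}PE_{K_1\cup\dots\cup K_{p-1}}\|\le2^{-p}.
\]
This is possible because $PE_{K_1\cup\dots\cup K_{p-1}}$ has finite rank. For $J=\bigcup_pK_p$, the operator $E_JPE_J-\sum_pE_{K_p}PE_{K_p}$ is compact. So the essential spectrum of $E_JPE_J$ meets every interval $[\eta_q^2,q^{-2}]$. This contradicts Lemma \ref{reg}(3) for $PE_J$.

Removing finitely many elements from $J$ changes $PE_JP$ by finite rank. So Step I also gives
\begin{equation}\label{ess}
\sigma_{\rm ess}(PE_JP)\cap(0,\delta^2)=\emptyset\qquad\text{for all }J\subset\mathbb N .
\end{equation}

\step{II}{There are a partition into blocks of bounded size and a block diagonal $R'$ with $\|P-R'\|_{\rm ess}\le\delta^2/4$.}

Take $\e=\delta^3/40$, take $m$ from Step I, and put $M=\{i:i>m\}$. Let $G=E_MPE_M$ and $R=1_{[\delta^2,1]}(G)$. Since $G-P$ has finite rank, so have $G^2-G$, $R-G$ and $R-P$. The spectrum of $G$ misses $(\e^2,\delta^2)$, so
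\[
\delta\|Rx\|\le\|Px\|\le\|Rx\|+\e\|x\|\qquad(x\in\ell_2(M)).
\]
Also $R=RE_M$. By the minimax principle, $R$ has the gap $(\e/\delta,\delta/2)$. Since $\e/\delta=(\delta/2)^2/10$, Theorem \ref{stab} gives the partition and a block diagonal $R'$ with $\|R-R'\|\le6\e/\delta\le\delta^2/4$.

\step{III}{For every union of blocks $J$ we have $E_JP-PE_J\in\I$.}

On $\ran P$ put $Y=PE_JP$, so that $1-Y=PE_{J^c}P$. Then
\[
Y-Y^2=PE_J(P-R')E_{J^c}P
\]
has essential norm at most $\delta^2/4<\delta^2(1-\delta^2)$. So $\sigma_{\rm ess}(Y)$ misses $[\delta^2,1-\delta^2]$. By \eqref{ess} for $J$ and for $J^c$, it follows that $\sigma_{\rm ess}(Y)\subset\{0,1\}$.

Lemma \ref{reg}, applied to $E_JP$ and $E_{J^c}P$, gives $0<t<1/2$ with
\[
Y^{1/2}1_{[0,t)}(Y)\in\I,\qquad(1-Y)^{1/2}1_{(1-t,1]}(Y)\in\I .
\]
The projection $1_{[t,1-t]}(Y)$ has finite rank. Hence
\[
|(1-P)E_JP|=(Y-Y^2)^{1/2}\in\I .
\]
The commutator $E_JP-PE_J$ is the difference of $(1-P)E_JP$ and its adjoint.

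\step{IV}{We construct the frames $F_k$.}

By Theorem \ref{comm}, $P-D\in\I$ for a self-adjoint block diagonal $D$. Then $D^2-D\in\I$. The block diagonal projection $Q=1_{[1/2,\infty)}(D)$ satisfies $|Q-D|\le2|D^2-D|$, so $P-Q\in\I$.

Let $\e_k$ be the largest singular value below $\delta/2$ among the operators $QE_J$ with $J\subset\Delta_k$, the value $0$ being allowed. Let it be attained at $J_k$. Since $P-Q$ is compact, $\|(P-Q)E_{\Delta_k}\|\to0$. So Step I shows that $\e_k\to0$.

For $J=\bigcup_kJ_k$, the operator $QE_J$ differs from $PE_J$ by an element of $\I$, so it satisfies Lemma \ref{reg}(3). It is the direct sum of the $QE_{J_k}$, and $\e_k<t$ for all but finitely many $k$. Hence $(\e_k)\in\I$. The Parseval frame $F_k=(Qe_i)_{i\in\Delta_k}$ has the gap $(\e_k,\delta/2)$. Now apply Lemma \ref{index}. It changes only finitely many $F_k$, and therefore only finitely many $\e_k$.

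\medskip
$(2)\Rightarrow(1)$ Property (1) is preserved by equivalence and by $\I$-perturbation, so consider the direct sum itself. The synthesis operator of a subfamily is a direct sum of matrices of bounded size. In each of them replace the singular values below $\delta$ by $0$. The resulting operator has closed range. The $k$th summand has changed by at most $\e_k$, so the total change is in $\I$.

\medskip
$(3)\Rightarrow(1)$ This is immediate, for any ideal.

\medskip
$(1)\Rightarrow(3)$ Let $\I$ be idempotent. Take $Q$ from Step IV, with blocks $Q_k$, so that $h_{\delta/2}(Q_k)\le\e_k$. Lemma \ref{loj} gives projections $Q_k'$ with the gap $(0,\delta/2)$ and $\|Q_k-Q_k'\|\le C\e_k^\alpha$. By idempotence $(\e_k^\alpha)\in\I$. So $Q'=\bigoplus_kQ_k'$ satisfies $P-Q'\in\I$. Apply Lemma \ref{index} to $Q'$. After finitely many blocks are changed, all blocks still have a common gap $(0,\delta')$ with $\delta'>0$. Their direct sum is a Riesz frame, and so is every frame equivalent to it.
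\end{proof}

Let us see how Casazza's decomposition comes out when $\I$ is the ideal of finite rank operators. Let $(g_i)$ be the Riesz frame just constructed, so that the $f_i-g_i$ lie in a finite dimensional space. Choose a basis $(g_j)_{j\in B_k}$ for the span of each block. For $i\in\Delta_k$ write
\[
g_i=\sum_{j\in B_k}c_{ij}g_j,\qquad h_i^1=\sum_{j\in B_k}c_{ij}f_j,\qquad h_i^2=f_i-h_i^1 .
\]
The $h_i^2$ are finite combinations of frame vectors and span a finite dimensional space. So they lie in the span $G$ of finitely many linearly independent $f_i$.

For large $p$, the $f_j$ with $j\in\bigcup_{k>p}B_k$ are a small perturbation of the corresponding $g_j$. They therefore form a Riesz basis for their closed span, and after increasing $p$ this span meets $G$ only in $0$. Together with the basis of $G$ and finitely many further frame vectors, they form a Riesz basis for $H$. Adjoining the $h_i^1$ with $i\in\Delta_k\setminus B_k$, $k>p$, gives a Riesz frame, because $g_j\mapsto f_j$ is an isomorphism between the closed spans of the tails. The corresponding $h_i^2$ form a Bessel sequence in $G$, so $\sum\|h_i^2\|^2<\infty$. Only finitely many frame vectors are left over. This is the decomposition in \cite[Theorem 3.2]{C}.

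At the other extreme, Lemma \ref{reg} turns the theorem for the compact operators into a spectral criterion.

\begin{corollary}
A frame is a compact perturbation of a Riesz frame if and only if it has no subfamily whose frame operator has nonzero essential spectrum accumulating at $0$.
\end{corollary}

For Gabor frames we obtain a quantitative statement, with no condition on the window.

\begin{corollary}
Let $(e^{2\pi\ii mbx}g(x-na))_{m,n\in\mathbb Z}$ be a frame for $L^2(\mathbb R)$ which is not a Riesz basis, and let $P$ be its projection. For every $0<\delta\le1$ there is a finite $J$ such that $PE_J$ has a singular value in $(\delta^2/10,\delta)$. The frame does not have the subframe property modulo any ideal.
\end{corollary}

\begin{proof}
The projection $P$ commutes with the twisted shifts of $\ell_2(\mathbb Z^2)$, which translate the unit vectors and multiply them by unimodular scalars. So the diagonal of $P$ is constant, and translating $J$ does not change the singular values of $PE_J$.

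Suppose that $P$ has the gap $(\delta^2/10,\delta)$. The partition constructed in Theorem \ref{stab} is then translation invariant. The block containing $0$ is a finite subgroup of $\mathbb Z^2$, so all blocks are singletons. Thus $\Phi(P)$ is a scalar, and $Q$ is $0$ or $1$ by \eqref{Q}. Since $\|P-Q\|<1$ and $P\ne0$, we get $P=1$. The frame is then a Riesz basis, a contradiction.

Finally, translating the sets $J$ to infinity contradicts Step I in the proof of Theorem \ref{main}.
\end{proof}

\section{Ideals Which Are Not Idempotent}

We now show that idempotence is exactly what is needed for condition (3) of Theorem \ref{main}. We use a finite configuration whose linear dependencies express an equation with a double root. Encoding equations by collinearities goes back to von Staudt, and is the basis of Mn\"ev's universality theorem \cite{M}. The following example can be checked directly.

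\begin{lemma}\label{conf}
There are $3\times50$ matrices $F(t)$, smooth in $t$ near $0$ and beginning with the $3\times3$ identity, and a rational function $\theta$ of the matrix entries, regular at $F(0)$, satisfying:
\begin{enumerate}
\item there are $C,\delta>0$ such that, for small $t$, no set of columns of $F(t)$ has a singular value in $(Ct^2,\delta)$,
\item $\theta(F(t))=t$,
\item $\theta(F')=0$ whenever $F'$ begins with the identity and has the same dependent sets of columns as $F(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma(a)=-1/(1+a)$, $w=e_1+e_2+e_3$, and for nonzero parameters
\[
x(a)=e_1-ae_2,\qquad y(b)=e_2-be_3,\qquad z(c)=e_3-ce_1 .
\]
Computing determinants gives the following rules, which remain valid under cyclic permutation of the coordinates:
\begin{equation}\label{rules}
\begin{aligned}
\{x(a),y(b),z(c)\}\text{ is dependent}&\iff abc=1,\\
\{x(a),y(b),w\}\text{ is dependent}&\iff b=\sigma(a),\\
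\{x(a),e_3,w\}\text{ is dependent}&\iff a=-1 .
\end{aligned}
\end{equation}
Let $\Lambda$ be the list
\[
-1,\ 1,\ -\tfrac12,\ -2,\ 2,\ 4,\ -\tfrac14,\ \tfrac18,\ -\tfrac89,\ \tfrac94,\ \tfrac49,\ \tfrac9{16},\ -\tfrac{16}{25},\ \tfrac{25}4 .
\]
Each term after the first equals $\sigma(\mu)$ or $1/(\mu\nu)$ for earlier terms $\mu,\nu$, possibly equal. In every term the primes $3$ and $5$ have even exponents.

The fixed columns of $F(t)$ are $e_1,e_2,e_3,w$ and the $x(\lambda),y(\lambda),z(\lambda)$ with $\lambda\in\Lambda$. There are four moving columns $x(a),y(b),y(b'),z(c)$, where
\[
a=\tfrac32+t,\qquad b=\sigma(a),\qquad b'=\frac9{4a},\qquad c=\sigma(b').
\]
At $t=0$ we have $a=b'=\frac32$ and $b=c=-\frac25$, and no two columns are proportional.

We determine the triples which are dependent at $t=0$ and contain a moving column. If two members lie in one coordinate plane, so does the third, and the triple is dependent for all $t$. Every other triple is of a type listed in \eqref{rules}. The third type contains no moving column. For the second type, note that the $\sigma$-orbit $\frac32,-\frac25,-\frac53$ misses $\Lambda$. This leaves only
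\begin{equation}\label{t1}
\{x(a),y(b),w\},\qquad\{y(b'),z(c),w\}.
\end{equation}
For the first type, the exponents of $3$ and $5$ show that each of $\frac32$ and $-\frac25$ occurs an even number of times. This leaves only
\begin{equation}\label{t2}
\{x(a),y(b'),z(\tfrac49)\},\qquad\{x(\tfrac{25}4),y(b),z(c)\}.
\end{equation}
The first three of these four triples are dependent for all $t$. The last has determinant
\begin{equation}\label{double}
1-\tfrac{25}4bc=bc\bigl((1+a)(1+b')-\tfrac{25}4\bigr)=\frac{bc}a\bigl(a-\tfrac32\bigr)^2 .
\end{equation}
So every $3\times3$ minor which vanishes at $t=0$ is $O(t^2)$. If a set of columns has rank $2$ at $t=0$, its first two singular values stay away from $0$, and hence its third is $O(t^2)$. Single columns and sets of rank $3$ have no small nonzero singular values. This proves (1).

Now let $F'$ be as in (3). Its fourth column has no zero entry. After scaling rows and columns, its first four columns are $e_1,e_2,e_3,w$, and the others are vectors $x,y,z$ with nonzero parameters. By \eqref{rules} and induction along $\Lambda$, the fixed columns have the same parameters as in $F(0)$. The first three dependencies in \eqref{t1} and \eqref{t2} express $b,b',c$ in terms of $a$ as above. By \eqref{double}, the fourth forces $a=\frac32$.

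If $\xi$ is the first moving column of a matrix and $\omega$ is its fourth column, put
\[
\theta=-\frac{\xi_2\omega_1}{\xi_1\omega_2}-\frac32 .
\]
This is unchanged by scaling rows and columns, and equals $a-\frac32$ in the normal form. So (2) and (3) hold.
\end{proof}

\begin{theorem}\label{counter}
For an ideal $\I$, the following are equivalent:
\begin{enumerate}
\item every frame with the subframe property modulo $\I$ is an $\I$-perturbation of a Riesz frame,
\item $\I$ is idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ is part of Theorem \ref{main}.

$(1)\Rightarrow(2)$ Suppose that $\I$ is not idempotent. There are numbers $t_k\ge0$ tending to $0$ with $(t_k^2)\in\I$ and $(t_k)\notin\I$. By scaling we may assume that they are all small enough for Lemma \ref{conf}. Then $T=\bigoplus_kF(t_k)$ is the synthesis operator of a frame for $\bigoplus_k\mathbb C^3$. Removing the small singular values, as in the proof of $(2)\Rightarrow(1)$ in Theorem \ref{main}, shows that this frame has the subframe property modulo $\I$.

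Suppose that $T'$ is the synthesis operator of a Riesz frame with lower Riesz frame bound $A$, and that $T-T'\in\I$. Let $T_k'$ be its restriction to the $k$th block. Since $T-T'$ is compact, the singular values of each set of columns of $T_k'$ converge to those of the corresponding columns of $F(0)$. The nonzero singular values of the former are at least $\sqrt A$. So for $k\ge k_0$, $T_k'$ and $F(0)$ have the same dependent sets of columns.

For these $k$ write $T_k'=B_k'F_k'$, where $B_k'$ consists of the first three columns of $T_k'$. The matrices $F_k'$ are as in Lemma \ref{conf}(3). They are uniformly bounded, since $B_k'$ is bounded below by $\sqrt A$.

Restrict everything to the blocks with $k\ge k_0$, and put $F=\bigoplus F(t_k)$ and $F'=\bigoplus F_k'$. Let $B$ and $B'$ be the restrictions of $T$ and $T'$ to the first three indices of these blocks. Then $B$ is an isometry, $B'-B\in\I$, $T=BF$ and $T'=B'F'$. Hence
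\[
B(F-F')=(T-T')+(B'-B)F'\in\I .
\]
So $F-F'\in\I$, and the sequence $\|F(t_k)-F_k'\|$ is in $\I$. In particular $F_k'\to F(0)$. Since $\theta$ is Lipschitz near $F(0)$, for large $k$ we have
\[
t_k=|\theta(F(t_k))-\theta(F_k')|\le C'\|F(t_k)-F_k'\| .
\]
Therefore $(t_k)\in\I$, a contradiction.
\end{proof}

The union of the Schatten classes $S_p$, $p<\infty$, is idempotent, while $S_2$ is not. Theorems \ref{main} and \ref{counter} therefore give the following.

\begin{corollary}
If every subfamily of a frame is quadratically close to a frame sequence, then the frame is an $S_p$-perturbation of a Riesz frame for some $p<\infty$. It need not be quadratically close to a Riesz frame.
\end{corollary}

\end{document}
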